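\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title{Recovering a differential from its underlying curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stratum of holomorphic differentials of genus $g$ with at most $g-2$ zeros projects to a proper subvariety of the moduli space of curves. We determine the degree of this projection. Up to scaling the differentials, every nonhyperelliptic component maps birationally onto its image, except for the even component of type $(4,2,\ldots,2)$, where the degree is $4g-4$. Moreover, on a general curve in any nonhyperelliptic component, all Weierstrass points away from the zeros have weight one. Both results follow from a classification, for a very general member of the component, of the meromorphic functions whose divisor is supported on the zeros of the given differential and of one other holomorphic differential.
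\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $g \ge 3$, and let $\mu = (m_1, \ldots, m_n)$ be a tuple of positive integers with sum $2g-2$. The stratum $\calH(\mu)$ parametrizes pairs $(X, \omega)$ consisting of a smooth complex projective curve of genus $g$ and a holomorphic differential with divisor $(\omega) = \sum_{i=1}^n m_i z_i$, where the points $z_i$ are distinct and unlabeled. It is a smooth substack of the Hodge bundle of dimension $2g+n-1$, and its connected components are distinguished by hyperellipticity and by spin parity \cite{KZ03}. We call a component \emph{even} if it is nonhyperelliptic, all $m_i$ are even, and the theta characteristic $\frac12(\omega)$ is even. Even components occur only for $g \ge 4$. See \cite{CY26} for a recent survey of the geometry of strata.

For a component $\calH$, write $\bbP\calH$ for its quotient by scaling, and consider the map of coarse moduli spaces
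$$F\colon \bbP\calH \to M_g$$
that forgets the differential. A good deal is known about the image of $F$. Its dimension was computed in \cite{G18}; in particular, if $\calH$ is nonhyperelliptic and $n \le g-2$, then $F$ is generically finite onto a subvariety of codimension $g-1-n$. The resulting cycle classes were studied in \cite{CT16, Mu17}, the gap sequence at the zero of a general differential in $\calH(2g-2)$ was found in \cite{Bul13}, and the gonality and Brill--Noether loci of a general curve in the image were studied in \cite{Bud21, Bud24}.

The degree of $F$ is less well understood. To find it, one has to decide whether a curve that carries one special canonical divisor is forced to carry others. Questions of this kind have been answered for certain loci of exceptional Weierstrass points \cite{D84, Co86} and for the divisor of curves with a vanishing theta-null \cite{T88}. For arbitrary strata the problem has, to our knowledge, remained open. This includes the basic case $\mu = (2g-2)$, where it asks whether a general curve with a subcanonical point has only one. Our first result solves the problem for all strata of holomorphic differentials.

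\begin{theorem}
\label{thm:main}
Let $\calH$ be a nonhyperelliptic component of $\calH(\mu)$, and let $(X, \omega) \in \calH$ be general.

{\rm (i)} Suppose that a holomorphic differential $\alpha$ on $X$ is not a multiple of $\omega$ and has at most $g-2$ distinct zeros. Then $\calH$ is even, $\alpha$ is the square of a section of the theta characteristic $\frac12(\omega)$, and $\alpha$ has type $(4, 2^{g-3})$.

{\rm (ii)} If $n \le g-2$, then $F\colon \bbP\calH \to M_g$ is birational onto its image, unless $\calH = \calH^{\even}(4, 2^{g-3})$. In the latter case $F$ has degree $4g-4$ onto its image.

{\rm (iii)} Every Weierstrass point of $X$ that is not a zero of $\omega$ has weight one.
\end{theorem}

We will deduce Theorem~\ref{thm:main} from a stronger statement about meromorphic functions, for which we need some notation. Denote by $Z(\alpha)$ the set of zeros of a nonzero differential $\alpha$, and put
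$$Z = Z(\omega), \qquad D = \sum_{i=1}^n \lfloor m_i/2 \rfloor z_i.$$
Finite sets of points will also be regarded as reduced divisors. If $\calH$ is even and $(X, \omega)$ is general, then $H^0(X, \calO(D))$ is spanned by $1$ and a function $f$ with polar divisor exactly $D$ (see Lemma~\ref{lem:general} below). In this case we say that a differential is \emph{split} if it is of the form
\begin{equation}
\label{eq:split}
c\,(f - c_1)(f - c_2)\,\omega, \qquad c \in \bbC^*, \quad c_1, c_2 \in \bbC.
\end{equation}
If $\calH$ is not even, then by convention no differential is split. As usual, a property holds for a very general point if it holds outside a countable union of proper closed subvarieties.

\begin{theorem}
\label{thm:units}
Let $\calH$ be a nonhyperelliptic component of $\calH(\mu)$, let $(X, \omega) \in \calH$ be very general, and let $u$ be a nonconstant meromorphic function on $X$. Denote by $P$ the set of zeros and poles of $u$ that lie outside $Z$.

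{\rm (i)} The set $P$ is nonempty.

{\rm (ii)} Suppose that a nonzero holomorphic differential $\beta$ vanishes on $P$. If $\beta$ is not split, then $u$ is a constant multiple of $(\beta/\omega)^m$ for some $m \in \bbZ$. If $\beta$ is split as in \eqref{eq:split}, then $u$ is a constant multiple of $(f-c_1)^{a_1}(f-c_2)^{a_2}$ for some $a_1, a_2 \in \bbZ$.

{\rm (iii)} If $|P| \le g-2$, then $\calH$ is even, $|P| = g-2$, and $u$ is a constant multiple of $(f - c_1)^m$ for some $c_1 \in \bbC$ and $m \in \bbZ$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. The idea is as follows. Put $v = \beta/\omega$. If $u$ and $\beta$ deform along the whole stratum, then the residue theorem forces $v\,du/u$ to be exact. This in turn implies that the first-order variation of the plane curve parametrized by $(u,v)$ lies in a vector space of dimension $g-1$, which is too small to account for the moduli of $X$. Hence $u$ and $v$ cannot generate the function field of $X$, and the possible subfields are easy to list. The description of the conormal space of a stratum that enters here is known \cite{P06, Mo08}, and we include a short proof. The strategy of proving uniqueness through tangent spaces in moduli and deformations of a map to a surface goes back to \cite{AC81, D84}.

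None of the exceptions above can be removed. Theorem~\ref{thm:main} fails for hyperelliptic components (Example~\ref{ex:hyp}), and the bound $g-2$ is sharp (Example~\ref{ex:sharp}). In Section~\ref{sec:ex-rem} we also give applications to inclusions among the images of strata, to torsion points, and to transversality.

\section{Proof of the Theorems}
\label{sec:proof}

Throughout this section $\calH$ is a nonhyperelliptic component of $\calH(\mu)$. The first lemma collects what we need from the literature.

\begin{lemma}
\label{lem:general}
{\rm (i)} Let $(X, \omega) \in \calH$ be general. If $\calH$ is not even, then $h^0(D) = 1$. If $\calH$ is even, then $h^0(D) = 2$, and every nonconstant function in $H^0(X, \calO(D))$ has polar divisor exactly $D$.

{\rm (ii)} If $(X, \omega) \in \calH$ is very general, then $X$ has no map of degree at least two onto a curve of positive genus.
\end{lemma}

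\begin{proof}
(i) Let $z$ be the zero of a general differential in a component of $\calH(2g-2)$. By \cite[Theorem 2.1]{Bul13}, the gaps at $z$ are $1, \ldots, g-1, 2g-1$ for the odd component and $1, \ldots, g-2, g, 2g-1$ for the even component. Thus $h^0((g-1)z) = 1$ in the first case, while $h^0((g-1)z) = 2$ and $h^0((g-2)z) = 1$ in the second. In both cases the curve is nonhyperelliptic.

Breaking up the zero as in \cite{KZ03} produces differentials of type $\mu$ arbitrarily close to the given one. They lie on nonhyperelliptic curves, and they have the same parity as the given one if all $m_i$ are even. By \cite[Theorems 1 and 2]{KZ03}, a nonhyperelliptic component of $\calH(\mu)$ is determined by its parity if all $m_i$ are even, and is unique otherwise. Hence the closure of $\calH$ contains $\calH^{\even}(2g-2)$ if $\calH$ is even, and contains $\calH^{\odd}(2g-2)$ if not. Under this specialization $D$ tends to $(\deg D)z$, where $\deg D \le g-1$. If $\calH$ is not even, semicontinuity gives $h^0(D) = 1$. If $\calH$ is even, it gives $h^0(D) \le 2$ and $h^0(D - z_i) = 1$ for all $i$, and the claim follows because $h^0(D)$ is positive and even.

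(ii) The monodromy group of $\calH$ acting on $H^1(X, \bbZ)$ has finite index in $\operatorname{Sp}(2g, \bbZ)$ by \cite{GR19}. At a very general point, every rational Hodge substructure of $H^1(X)$ is preserved by a finite-index subgroup of the monodromy group. Such a subgroup acts irreducibly, so the Jacobian of $X$ is simple. A map as in the statement would give a nonzero proper abelian subvariety.
\end{proof}

Next we consider functions that deform along the stratum. By a \emph{family of quadruples} we mean the following data:
\begin{itemize}
\item a smooth connected affine variety $B$ with an \'etale map to $\calH$, giving a family of curves $\pi\colon \calX \to B$ and a relative differential $\omega$;
\item pairwise disjoint sections $z_1, \ldots, z_n, p_1, \ldots, p_r$ of $\pi$, where $r \ge 0$ and $(\omega) = \sum m_i z_i$;
\item an invertible regular function $u$ on the complement of these sections;
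\item a relative holomorphic differential $\beta$ that vanishes along $p_1, \ldots, p_r$.
\end{itemize}
For such a family put $v = \beta/\omega$ and $\calL = \pi_*\calO_{\calX}(\sum m_i z_i)$. The sheaf $\calL$ is a vector bundle of rank $g$ containing $\calO_B$ as a subbundle, and $v$ is a section of $\calL$.

\begin{lemma}
\label{lem:exact}
For every family of quadruples there is a section $h$ of $\calL$ such that
\begin{equation}
\label{eq:exact}
v\,\frac{du}{u} = dh
\end{equation}
on each fiber of $\pi$.
\end{lemma}

\begin{proof}
Fix $b \in B$, with fiber $X$. Let $N \subset H^0(X, K_X^2(Z))$ be the annihilator, under Serre duality, of the image of the Kodaira--Spencer map $T_bB \to H^1(X, T_X(-Z))$. A differential is determined up to scale by its divisor, so the kernel of this map is the line tangent to scaling. Hence
$$\dim N = (3g-3+n) - (2g-2+n) = g-1.$$

We compute the pairing by residues. After passing to an affine \'etale neighborhood of $b$, choose one more section $x$, disjoint from the others. Let $\xi$ be a vector field on $B$. Since $\calX \setminus x$ is affine, $\xi$ lifts to a vector field $\xi_0$ on $\calX \setminus x$ that is tangent to all $z_i$ and $p_j$. Let $\xi_1$ be a lift of $\xi$ that is regular near $x(b)$. The difference $\theta = \xi_0 - \xi_1$ is vertical, and its restriction to a punctured neighborhood of $x$ in $X$ represents the Kodaira--Spencer class of $\xi$. Therefore, $q \in H^0(X, K_X^2(Z))$ belongs to $N$ if and only if $\Res_x(q\theta) = 0$ for every $\xi$.

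First take $q = \omega\,dk$, where $k \in \calL_b = H^0(X, \calO(\sum m_i z_i))$. This quadratic differential has at most simple poles, all of them in $Z$. For $a = 0, 1$, let $\omega_a$ be the Lie derivative of the relative form $\omega$ along $\xi_a$, restricted to $X$. Cartan's formula gives $\omega_0 - \omega_1 = d(\omega(\theta))$, and hence
$$q\theta = \omega(\theta)\,dk = d\big(k\,\omega(\theta)\big) - k\omega_0 + k\omega_1.$$
The first term is exact and the last is holomorphic at $x$. Since $\xi_0$ is tangent to $z_i$, the form $\omega_0$ vanishes to order at least $m_i$ at $z_i$. Thus $k\omega_0$ is holomorphic on $X \setminus x$, and its residue at $x$ vanishes by the residue theorem. We conclude that $q \in N$. Comparing dimensions, we obtain
\begin{equation}
\label{eq:conormal}
N = \{\omega\,dk : k \in \calL_b\}.
\end{equation}

Now take $q = \beta\,du/u$. It is holomorphic at each $p_j$ because $\beta$ vanishes there, so it lies in $H^0(X, K_X^2(Z))$. We have
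$$q\theta = \frac{\xi_0(u)}{u}\,\beta - \frac{\xi_1(u)}{u}\,\beta.$$
The second term is holomorphic at $x$. The first is holomorphic on $X \setminus x$, since $\xi_0$ is tangent to the zeros and poles of $u$. The residue theorem again gives $q \in N$.

By \eqref{eq:conormal}, the section $\beta\,du/u$ lies at every point of $B$ in the image of the fiberwise injective bundle map
$$\calL/\calO_B \to \pi_*K_{\calX/B}^2(z_1 + \cdots + z_n), \qquad k \mapsto \omega\,dk.$$
It therefore comes from a section of $\calL/\calO_B$, which lifts to a section $h$ of $\calL$ because $B$ is affine.
\end{proof}

We will apply Lemma~\ref{lem:exact} through the following reduction. For each $d$, the quadruples $(X, \omega, \beta, u)$ with $\deg u \le d$ that violate Theorem~\ref{thm:units}~(ii) form a constructible subset of a space of finite type over the open part of $\calH$ where Lemma~\ref{lem:general}~(i) holds. If none of these countably many sets dominates $\calH$, then the assertion holds for a very general $(X, \omega)$. If one of them dominates, choose a multisection of it. After a further generically finite base change and shrinking, we obtain a family of quadruples in which every fiber is a counterexample. The same applies to Theorem~\ref{thm:units}~(i), with $r = 0$ and $\beta = \omega$.

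\begin{proof}[Proof of Theorem~\ref{thm:units}~{\rm (i)}]
In a family of counterexamples we have $v = 1$, so $du/u$ is exact on each fiber by Lemma~\ref{lem:exact}. This is impossible, since $du/u$ has a nonzero residue at every zero of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}~{\rm (ii)}]
Suppose that we have a family of quadruples consisting of counterexamples. By part (i) we have $r \ge 1$. Since $v$ vanishes along $p_1$ and $\beta$ is nonzero on each fiber, $v$ is nonconstant on each fiber. Let $h$ be as in Lemma~\ref{lem:exact}.

For a vector field $\xi$ on $B$ and a local lift $\tilde\xi$ of it to $\calX$, put
$$\psi(\xi) = v\,\frac{\tilde\xi(u)}{u} - \tilde\xi(h).$$
Two lifts differ by a vertical vector field, so \eqref{eq:exact} shows that $\psi(\xi)$ does not depend on the lift. It is therefore a globally defined meromorphic function on $\calX$. To bound its poles, choose $\tilde\xi$ tangent to the sections $z_i$ and $p_j$. Then $\tilde\xi(u)/u$ is regular, while $v$ and $\tilde\xi(h)$ have poles bounded by $\sum m_i z_i$. Hence $\psi(\xi)$ is a section of $\calL$, and we obtain a map of vector bundles
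$$\bar\psi\colon T_B \to \calL/\calO_B.$$
Its kernel has rank at least $(2g+n-1) - (g-1) = g+n$. The kernel of the Kodaira--Spencer map $T_B \to R^1\pi_*T_{\calX/B}$ of the unpointed curves has rank at most $g$, because $\calH$ is contained in the Hodge bundle. After shrinking $B$, we can therefore find a vector field $\xi$ such that $\psi(\xi)$ is constant on the fibers of $\pi$ and the Kodaira--Spencer class of $\xi$ in $H^1(X_b, T_{X_b})$ is nonzero for every $b \in B$.

Fix $b$, and choose a point of $X_b$ away from the sections at which $v$ is a local coordinate on $X_b$. Near this point, $v$ together with coordinates on $B$ gives a coordinate system on $\calX$. Let $\tilde\xi$ be the lift of $\xi$ with $\tilde\xi(v) = 0$. It commutes with $\partial_v$, and \eqref{eq:exact} reads $\partial_v h = v\,\partial_v \log u$. It follows that
$$0 = \partial_v \psi(\xi) = \tilde\xi(\log u) + v\,\tilde\xi(\partial_v \log u) - \tilde\xi(v\,\partial_v \log u) = \tilde\xi(\log u).$$
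In other words, the local expression of $u$ as a function of $v$ does not change as $t$ moves along the integral curve of $\xi$ through $b$. For $t$ near $b$ on this integral curve, the images of the maps
$$(u, v)\colon X_t \to \bbP^1 \times \bbP^1$$
are irreducible curves with a common analytic arc, so they coincide. If these maps were birational onto their images, then the curves $X_t$ would all be isomorphic, contrary to the choice of $\xi$. The set of $b \in B$ for which $(u,v)$ is birational onto its image is constructible, and we have just shown that it contains no nonempty open set. Hence $u$ and $v$ generate a proper subfield of $\bbC(X_b)$ for general $b$.

Now let $X$ be a very general fiber. By Lemma~\ref{lem:general}~(ii), this subfield is $\bbC(\phi)$ for some $\phi\colon X \to \bbP^1$. Write $u = U(\phi)$ and $v = V(\phi)$ with $U$ and $V$ rational functions. The fiber of $\phi$ over any pole of $V$ consists of poles of $v$, and so is contained in $Z$. If $V$ had two distinct poles, then a M\"obius transform of $\phi$ would have all its zeros and poles in $Z$, contradicting part (i). Thus we may assume that $V$ is a polynomial, say of degree $e \ge 1$, and then
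\begin{equation}
\label{eq:poles}
e \cdot \phi^*(\infty) \le (\omega).
\end{equation}
Let $c \in \bbC$ be a zero or a pole of $U$, and let $y \in \phi^{-1}(c)$. The residue of $v\,du/u$ at $y$ is $V(c)\operatorname{ord}_y(u)$, and it vanishes by \eqref{eq:exact}. Hence $V(c) = 0$. Consequently, up to a constant, $U$ is a product of integer powers of the linear factors of $V$.

If $e = 1$, then $u$ is a constant multiple of a power of $v$, which is of the asserted form whether or not $\beta$ is split. If $e \ge 2$, then \eqref{eq:poles} gives $\phi \in H^0(X, \calO(D))$. By Lemma~\ref{lem:general}~(i), the component $\calH$ is even and we may take $\phi = f$. Then $\phi^*(\infty) = \frac12(\omega)$, so $e = 2$. Thus $\beta$ is split, and $u$ is again of the asserted form. In neither case is the fiber a counterexample, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}~{\rm (iii)}]
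We first show that if $\calH$ is even, then
\begin{equation}
\label{eq:fibers}
|f^{-1}(c)| \ge g-2 \quad \text{for every } c \in \bbC.
\end{equation}
The set $Q = f^{-1}(c)$ is disjoint from $Z$, since $f$ has a pole at every $z_i$. Let $\beta$ be a nonzero holomorphic differential vanishing on $Q$. If $\beta$ is split, then $c$ is one of the two constants $c_1, c_2$ in \eqref{eq:split}. If $\beta$ is not split, then part (ii) shows that $f - c$ is a constant multiple of $(\beta/\omega)^m$, where $m > 0$ because $\beta/\omega$ vanishes on $Q$. The polar divisor of $\beta/\omega$ is then $D/m$, so $m = 1$ by Lemma~\ref{lem:general}~(i). In both cases $\beta$ lies in the span of $(f-c)\omega$ and $(f-c)^2\omega$. Hence $g - |Q| \le h^0(K_X - Q) \le 2$, which proves \eqref{eq:fibers}.

Now suppose that $|P| \le g-2$. Then the space $W = H^0(X, K_X(-P))$ has dimension at least two. Assume that no element of $W$ is split. By part (ii), for every nonzero $\beta \in W$ the function $u$ is a constant multiple of $(\beta/\omega)^m$, with $0 < |m| \le \deg u$. Two nonproportional elements $\beta$ and $\beta'$ must then have the same exponent $m$, so that $(\beta/\beta')^m$ is constant. This is absurd.

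Thus $W$ contains a split differential, and $\calH$ is even. By part (ii), $u$ is a rational function of $f$, so $P$ is a nonempty union of fibers $f^{-1}(c)$ with $c \in \bbC$. Since $|P| \le g-2$, the bound \eqref{eq:fibers} shows that $P$ is a single fiber $f^{-1}(c_1)$ with exactly $g-2$ points. Hence $u$ is a constant multiple of a power of $f - c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conclusions of (i) and (iii) define constructible subsets of $\calH$. A constructible subset containing a very general point contains a dense open set, so we may assume that $(X, \omega)$ is very general.

(i) Apply Theorem~\ref{thm:units}~(iii) to $u = \alpha/\omega$. We find that $\calH$ is even and that $\alpha$ is a multiple of $(f - c_1)^m\omega$, where $f^{-1}(c_1)$ has exactly $g-2$ points. Since $\alpha$ is holomorphic and is not a multiple of $\omega$, we have $m = 1$ or $m = 2$. If $m = 1$, then $\alpha$ also vanishes on $Z$ and has more than $g-2$ zeros. Hence $m = 2$ and $(\alpha) = 2f^*(c_1)$. The divisor $f^*(c_1) \in |D|$ has degree $g-1$ and is supported on $g-2$ points, so $\alpha$ has type $(4, 2^{g-3})$.

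(ii) If $\calH \ne \calH^{\even}(4, 2^{g-3})$, then by (i) the only differentials of type $\mu$ on $X$ are the multiples of $\omega$. Thus $F$ is generically injective, and hence birational onto its image.

Let $\calH = \calH^{\even}(4, 2^{g-3})$. By \eqref{eq:fibers}, and because $D$ is supported on $g-2$ points, every ramified fiber of $f$ contains exactly one ramification point, which is simple. The Riemann--Hurwitz formula gives $2g-2 + 2(g-1) = 4g-4$ such fibers. Twice each of them is a canonical divisor of type $(4, 2^{g-3})$ with even theta characteristic, and so defines a point of $\bbP\calH$ over $X$. By (i) there are no others.

It remains to see that these points are distinct in the coarse moduli space, for which it suffices that $X$ have no nontrivial automorphism. By Lemma~\ref{lem:general}~(ii), the quotient of $X$ by an automorphism of prime order $\ell$ would be rational, and $\ell \ge 3$ because $X$ is nonhyperelliptic. Such covers have at most $g+2$ branch points, hence at most $g-1$ moduli. But $F$ is generically finite, so its image has dimension $3g-4 > g-1$.

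(iii) Let $p \notin Z$ be a point of weight at least two. Then either $h^0(K_X - (g+1)p) \ge 1$ or $h^0((g-1)p) \ge 2$.

In the first case, there is a nonzero holomorphic differential with a zero of order at least $g+1$ at $p$. It is not a multiple of $\omega$ and has at most $g-2$ distinct zeros. By (i), the component $\calH$ is even and $g+1 \le 4$. This is impossible, since even components have $g \ge 4$.

In the second case, there is a nonconstant function $u$ of degree at most $g-1$ whose only pole is $p$. Subtracting a constant, we may assume that $u(z_1) = 0$. The set $P$ in Theorem~\ref{thm:units} then has at most $g-1$ points, so some nonzero holomorphic differential $\beta$ vanishes on it. If $\beta$ is split, then $u$ is a rational function of $f$, so $\{p\}$ is a fiber of $f$. This contradicts \eqref{eq:fibers}, as $g \ge 4$. If $\beta$ is not split, then $u$ is a constant multiple of $(\beta/\omega)^m$ with $m < 0$. Hence $u$ has no zeros outside $Z$, and $P = \{p\}$. Theorem~\ref{thm:units}~(iii) now implies that $\calH$ is even and $g = 3$, which is again impossible.
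\end{proof}

\section{Examples and Remarks}
\label{sec:ex-rem}

The following examples test the hypotheses of the two theorems, and the remarks record some further consequences.

\begin{example}[Hyperelliptic components must be excluded]
\label{ex:hyp}
On the curve $y^2 = \prod_{i=1}^{2g+1}(x - e_i)$, the differential $\omega = dx/y$ has a single zero, and so does each $(x - e_i)^{g-1}\omega$. Thus $F$ has degree $2g+2$ on the hyperelliptic component of $\calH(2g-2)$. The step of the proof that fails is Lemma~\ref{lem:general}~(i): for $\phi = x$, the exponent $e$ in \eqref{eq:poles} can be as large as $g-1$.
\end{example}

\begin{example}[The bound $g-2$ is sharp]
\label{ex:sharp}
A general curve has $2^{g-1}(2^g - 1)$ odd theta characteristics, and each gives a differential with $g-1$ double zeros. This number is the degree of $F$ for $\calH^{\odd}(2^{g-1})$. In genus three it counts the $28$ bitangents of a plane quartic. Similarly, the $24$ flexes show that $F$ has degree $24$ for $\calH(3,1)$.
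\end{example}

\begin{example}[Subcanonical points]
\label{ex:subcanonical}
By Theorem~\ref{thm:main}, a general curve in $\calH^{\odd}(2g-2)$ or $\calH^{\even}(2g-2)$ has exactly one subcanonical point $z$. The gap sequences recalled in Lemma~\ref{lem:general} show that $z$ has weight $g-1$ in the odd case and $g$ in the even case. Since the total weight is $g^3 - g$, there are exactly $g^3 - 2g + 1$ further Weierstrass points in the odd case and $g^3 - 2g$ in the even case. For $g = 3$, this recovers the fact that a general plane quartic with a hyperflex has $22$ ordinary flexes.
\end{example}

\begin{remark}[Inclusions among the images of strata]
\label{rem:inclusions}
Let $\calH$ and $\calH'$ be nonhyperelliptic components in genus $g$. Suppose that $\calH'$ has at most $g-2$ zeros and is not $\calH^{\even}(4, 2^{g-3})$. Then $F(\bbP\calH)$ lies in the closure of $F(\bbP\calH')$ if and only if $\calH$ lies in the closure of $\calH'$ in the Hodge bundle.

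One direction is clear. For the other, let $(X, \omega) \in \calH$ be general. Since the projectivized Hodge bundle is proper over $M_g$, the curve $X$ carries a nonzero differential $\alpha$ in the closure of $\calH'$, and $\alpha$ has at most $g-2$ zeros. Nonzero differentials on the boundary of $\calH'$ have at most $g-3$ zeros, so $\alpha$ does not belong to $\calH^{\even}(4, 2^{g-3})$. By Theorem~\ref{thm:main}~(i), it is a multiple of $\omega$.

In particular, distinct nonhyperelliptic components with exactly $g-2$ zeros define distinct divisors in $M_g$.
\end{remark}

\begin{remark}[Linear relations and torsion points]
\label{rem:torsion}
Let $(X, \omega)$ be very general in a nonhyperelliptic component $\calH$. If $\calH$ is not even, then Theorem~\ref{thm:units}~(iii) says that the zeros of $\omega$, together with \emph{any} $g-2$ further distinct points of $X$, are linearly independent in $\operatorname{Pic}(X)$.

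Whether or not $\calH$ is even, the difference of two distinct points of $X$ is never torsion. Indeed, suppose that $u$ has a single zero and a single pole. If $|P| \le g-2$, then $\calH$ is even and $u$ has $g-2 \ge 2$ distinct zeros or $g-2$ distinct poles, a contradiction. Otherwise $g = 3$ and both points lie outside $Z$. Then $u$ is a constant multiple of some $(\beta/\omega)^m$, but such a function cannot have both a zero and a pole outside $Z$.

The case of a single point outside $Z$ is closely related to the absence of periodic points in nonhyperelliptic components, proved in \cite{A20}. For torsion points on the generic hyperelliptic curve, see \cite{PS14}.
\end{remark}

\begin{remark}[Transversality to other strata]
\label{rem:transversal}
Suppose that $\calH$ is nonhyperelliptic and not even, and let $(X, \omega) \in \calH$ be general. Then every holomorphic differential $\alpha$ that is not a multiple of $\omega$ is determined up to scale by its set of zeros. As before, it suffices to check this for $(X, \omega)$ very general. If $h^0(K_X - Z(\alpha)) \ge 2$, choose $\beta$ vanishing on $Z(\alpha)$ and proportional to neither $\alpha$ nor $\omega$. Then $\alpha/\omega$ is a constant multiple of $(\beta/\omega)^m$ with $m \ne 0, 1$. The case $m < 0$ contradicts Theorem~\ref{thm:units}~(i), and the case $m \ge 2$ contradicts Lemma~\ref{lem:general}~(i).

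Now apply \eqref{eq:conormal}, whose proof is valid for every stratum, to $(X, \alpha)$. For $k \in H^0(X, \calO((\alpha)))$, the quadratic differential $\alpha\,dk$ is holomorphic exactly when $k\alpha$ vanishes on $Z(\alpha)$, and we have just seen that this forces $k$ to be constant. Hence the stratum of $\alpha$ is smooth over the moduli stack of curves at $(X, \alpha)$. Consequently, away from $(\omega)$, the canonical divisors on $X$ of any given type with $s$ parts form a set that is either empty or smooth of the expected dimension $s - g + 1$.
\end{remark}

\begin{remark}[Meromorphic and higher order differentials]
\label{rem:higher}
We have not treated strata of meromorphic differentials or of $k$-differentials, where further exceptions should be expected. For instance, suppose that a $k$-differential $\eta$ has divisor $2k(z_1 + \cdots + z_{g-1})$, and choose a holomorphic differential $\beta$ with divisor $z_1 + \cdots + z_{g-1} + p_1 + \cdots + p_{g-1}$. Then $\beta^{2k}/\eta$ is a $k$-differential on the same curve with divisor $2k(p_1 + \cdots + p_{g-1})$. An extension of Theorem~\ref{thm:main} to these strata has to take such residual divisors into account.
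\end{remark}

\end{document}
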